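\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf On the accuracy of one-way models\\[2mm] for short water waves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.6cm

{\small
\noindent{\bf Abstract:} Gravity waves running in one direction over deep water are studied with no narrow-band assumption and no restriction on the length of the wave train. For analytic data of amplitude $\e$ we prove that the super compact equation, a scalar equation of first order in time, approximates the Euler equations with an error $O(\e^4t)$ up to times of order $\e^{-2}$. This rate is attained. A one-way evolution equation for the surface elevation exists to third order in the amplitude, and does not exist to fourth order.
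\vskip0.3cm
\noindent{\bf Mathematics Subject Classification (2020):} 76B15, 35Q35, 35A10
\vskip0.3cm
\noindent{\bf Keywords:} short waves, unidirectional models, nonlocal equations, error estimates
}

\section{Introduction}

Long waves travelling in one direction are described by scalar evolution equations, such as KdV, whose accuracy is well understood. Much less has been proved for short waves, that is, waves over deep water. Matsuno \cite{Mats} obtained for them a nonlocal equation of second order in time, and asked whether it can be reduced to first order. Ivanov \cite{Iv} proposed the answer
\begin{equation}\label{Iv}
\eta_t+\hat c\eta_x+\tfrac12\hat c^{-1}\big[\eta\eta_x+\HH(\eta\HH\eta_x)-\HH(\HH\hat c\eta_x)^2\big]=0,
\end{equation}
where $\eta$ is the elevation, $\HH$ is the Hilbert transform, $\hat c=|\partial_x|^{-1/2}$ and $g=1$. The derivation is formal and stops at quadratic terms. As explained in Section \ref{ex}, these terms need a correction.

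At cubic order the nontrivial four-wave interactions vanish \cite{DZ94,CW}. This has led to the compact equation \cite{DZ11}, to the super compact equation of Dyachenko, Kachulin and Zakharov \cite{DKZ}, and recently to Simson's real-variable model \cite{Sim}. These models are supported by formal expansions and by numerical comparisons. Rigorous descriptions of the cubic dynamics are available for narrow-band packets, through the NLS equation \cite{TW,IT}, and for waves of a fixed period, through the Birkhoff normal form \cite{BFP}. Long lifespans are known for data that are small in Sobolev norms \cite{HIT,Zh}, and the Cauchy problem in analytic Sobolev spaces is studied in \cite{ABZ}. To our knowledge, no error estimate has been proved for the broad-band one-way models.

Our aim is to supply such an estimate and to find the limit of accuracy of one-way modelling. Theorem \ref{T1} justifies the super compact equation on the full cubic time scale. Only the sum of the exponentially weighted Fourier amplitudes has to be small, so the wave train may be arbitrarily long and its energy arbitrarily large. A corollary justifies a corrected form of \eqref{Iv}. Theorem \ref{T2} shows that the error bound is sharp, and that Matsuno's question has a positive answer up to third order and a negative one beyond it.

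We use the surface parameter introduced by Wu \cite{Wu}, in which the quadratic terms disappear; related transformations are found in \cite{Cr,HIT}. The resulting exact equations are treated by a Cauchy--Kovalevskaya argument in a Wiener algebra. The obstruction at fourth order is a five-wave resonance. Such resonances were computed in \cite{DLZ,Lv}, see also \cite{AH}, and we calculate the one coefficient that we need.

\section{Preliminaries}
\subsection{The governing equations}

We consider irrotational flow in the region $y<\eta(x,t)$, $x\in\mathbb R$, with $g=1$ and no surface tension. Let $\xi$ be the velocity potential on the surface and $\mathfrak u=\xi_x$. We write
\[
D=-i\partial_x,\quad \HH=-i\sgn D,\quad \Lambda=|D|^{1/2},\quad P=\tfrac12(1-i\HH),\quad \bar P=1-P.
\]
Thus $\hat c\partial_x=-\HH\Lambda$, and $P$ projects onto negative wavenumbers. A function with $f=Pf$ is called holomorphic; it satisfies $f=2P\re f$. The state of the fluid is $S=(\eta,\Lambda\xi)$. Linear right-running waves have $\Lambda\xi=\HH\eta$ and $\eta_t+\hat c\eta_x=0$.

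Let $Z=\alpha+W$ be the boundary value of the conformal map from the lower half-plane to the fluid, and let $R=u-iv$ be the complex velocity on the surface. The holomorphic functions $W,R$ are determined by
\begin{equation}\label{conf}
\re W=\HH\big[\eta(\alpha+\re W)\big],\qquad \re(RZ_\alpha)=(1+\re W_\alpha)\,\mathfrak u(\alpha+\re W).
\end{equation}
With $Y=W_\alpha/Z_\alpha$, the water wave equations are \cite{HIT}
\begin{equation}\label{WW}
D_tZ=\bar R,\qquad D_tR=iY-i\mathfrak a(1-Y),
\end{equation}
where
\[
D_t=\partial_t+\mathfrak b\partial_\alpha,\qquad \mathfrak b=2\re P[R(1-\bar Y)],\qquad \mathfrak a=2\im P[R\bar R_\alpha].
\]
The first equation is the kinematic condition. The second gives $D_t\bar R+i=i(1+\mathfrak a)Z_\alpha/|Z_\alpha|^2$, so the pressure is constant along the surface. The function $F=\mathfrak b-\bar R(1-Y)$ is holomorphic, and \eqref{WW} can be written as
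\[
W_t+FZ_\alpha=0,\qquad R_t+FR_\alpha-iY+(1-Y)P(|R|^2)_\alpha=0.
\]
The left-hand sides are holomorphic. Hence each equation in \eqref{WW} follows from its real part.

\subsection{Analytic Wiener algebras}

Fix $\sigma>0$. For $s\ge0$ and $\tau\in[\sigma/4,4\sigma]$, let $A^s_\tau$ be the space of functions $f=\int\hat f(k)e^{ikx}dk$ with finite norm
\[
\|f\|_{s,\tau}=\int(1+|k|)^se^{\tau|k|}|\hat f(k)|\,dk,\qquad \|f\|_\tau:=\|f\|_{0,\tau}.
\]
The norms of the components of a pair are added. These spaces are Banach algebras on which $P$ and $\HH$ are bounded, and a multilinear Fourier multiplier is estimated on them by the supremum of its weighted symbol. Moreover,
\begin{equation}\label{cauchy}
\|f\|_{s+r,\tau'}\le C(\tau-\tau')^{-r}\|f\|_{s,\tau},\qquad \tau'<\tau .
\end{equation}
If $\hat\chi$ is integrable with compact support, the norm of $\chi(x/\ell)\cos k_0x$ stays bounded as $\ell\to\infty$, although its energy does not.

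Our nonlinear maps are power series $\Phi=\sum_{n\ge1}\Phi_n$, where $\Phi_n$ is an $n$-linear Fourier multiplier in the arguments and their conjugates. We write $\Phi=O(j)$ if the series starts at degree $j$. With the indices $s$ specified, we call $\Phi$
\begin{itemize}
\item \emph{of order zero} if $\|\Phi_n\|_{\tau\to\tau}\le C^n$;
\item \emph{of order one} if $\|\Phi_n\|_{\tau\to\tau'}\le C^n/(\tau-\tau')$ for all $\tau'<\tau$;
\item \emph{regular} if $\|\Phi_n\|_{\tau\to\tau'}\le C(\tau,\tau')^n$ for all $\tau'<\tau$.
\end{itemize}
In the first two cases $C$ is independent of the radii. In the third case the indices $s$ are immaterial, by \eqref{cauchy}.

Maps of order zero are closed under products and compositions, and so are regular maps. A map of order zero with invertible linear part has a local inverse of order zero, by the analytic inverse function theorem. Consequently a vector field of order one remains of order one after such a change of variables.

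The substitution $(f,h)\mapsto f(\cdot+h)=\sum h^nf^{(n)}/n!$ is regular, since $\|f^{(n)}\|_{\tau'}\le n!(\tau-\tau')^{-n}\|f\|_\tau$. By the implicit function theorem, the inverse substitution and the solution $(W,R)$ of \eqref{conf} are regular too. A substitution changes a density by a derivative:
\begin{equation}\label{dens}
(1+h')f(\cdot+h)=f+\Big(\int_0^1h\,f(\cdot+sh)\,ds\Big)'.
\end{equation}

\begin{lemma}\label{CK}
Let $X_\tau$ be $(PA^1_\tau)^d$ or the real subspace of $A^1_\tau$. Let $e^{tL}$ act on it by Fourier multipliers of modulus one, and let $N=O(j)$, $j\ge2$, be of order one. Given $M$ and $\tau_2<\tau_1<\tau_0$, there is $T>0$ such that the following holds for small $\e$ and $|t|\le T\e^{1-j}$.

{\rm(i)} If $\|V(0)\|_{1,\tau_0}\le M\e$, then $V_t=LV+N(V)$ has a solution with $\|V\|_{1,\tau_1}\le2M\e$.

{\rm(ii)} If $\tilde V$ obeys the same bound and solves the equation up to a residual $E$, then
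\[
\|V(t)-\tilde V(t)\|_{1,\tau_2}\le2\|V(0)-\tilde V(0)\|_{1,\tau_1}+2|t|\sup\|E\|_{1,\tau_1}.
\]
\end{lemma}

\begin{proof}
On the ball of radius $2M\e$ we have $\|DN\|_{\tau\to\tau'}\le\nu/(\tau-\tau')$ with $\nu=C\e^{j-1}$. Nishida's theorem \cite{Ni} concerns $z_t=\Phi(z,t)$, $z(0)=0$, where $\Phi$ is continuous, has Lipschitz constant $C/(\tau-\tau')$ on a ball, and satisfies $\|\Phi(0,t)\|_\tau\le C/(\tau_0-\tau)$. It gives a solution in that ball for $|t|<T_0(\tau_0-\tau)$, where $T_0$ depends only on these bounds. Applied to $z=(e^{-tL}V-V(0))/\e$ in the time $\e^{j-1}t$, it yields (i).

The difference $\Delta=V-\tilde V$ solves $\Delta=f+\mathcal K\Delta$. Here $f$ contains the data and the residual, and
\[
\mathcal K\Delta(t)=\int_0^te^{(t-s)L}\int_0^1DN\big(\tilde V+\lambda(V-\tilde V)\big)\,d\lambda\;\Delta(s)\,ds .
\]
Dividing $[\tau_2,\tau_1]$ into $n$ equal steps gives
\[
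\|\mathcal K^n\|_{\tau_1\to\tau_2}\le\frac1{n!}\Big(\frac{n\nu|t|}{\tau_1-\tau_2}\Big)^n\le2^{-n}
\]
if $T$ is small. Iteration gives (ii).
\end{proof}

\section{The main result}
\subsection{Exact equations without quadratic terms}

We parametrise the surface by $\kappa=\alpha+2\re W$, and primes now denote $\partial_\kappa$. Let $w$ be $W$ as a function of $\kappa$, and keep the names $R,Y,\mathfrak a$. The unknowns are the real functions $\theta=\re w$ and $\rho=\re R$. Let $\PP$ be the projection $P$ of the variable $\alpha$, expressed in $\kappa$, and let $\bar\PP=1-\PP$. Then
\[
\alpha=\kappa-2\theta,\quad Z=\kappa-\bar w,\quad w=2\PP\theta,\quad R=2\PP\rho,\quad Y=\frac{w'}{1-\bar w'}.
\]
Since $\kappa=2\re Z-\alpha$, we have $D_t=\partial_t+B\partial_\kappa$ with
\[
B=2\rho-\mathfrak b=\PP[R\bar Y]+\bar\PP[\bar RY].
\]
The first equation in \eqref{WW} becomes $D_tw=B-R$, and the real parts of \eqref{WW} are
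\begin{equation}\label{real}
\theta_t=B(1-\theta')-\rho,\qquad \rho_t=-B\rho'-(1+\mathfrak a)\im Y.
\end{equation}
Conversely, for a solution of \eqref{real} the operator $\partial_t+B\partial_\kappa$ maps $\alpha$ to $2\rho-B=\mathfrak b$. It therefore equals $D_t$, and \eqref{WW} holds.

\begin{lemma}\label{proj}
The map $(\theta,f)\mapsto\PP f$ is of order zero from $A^1\times A^s$ to $A^s$ for $s=0,\frac12,1$. The vector field \eqref{real} is of order one on $A^1\times A^{1/2}$.
\end{lemma}

\begin{proof}
In the variable $\kappa$ the Hilbert transform is
\[
\frac1\pi\,{\rm p.v.}\!\int\frac{(\alpha'f)(\kappa-z)}{1-2\int_0^1\theta'(\kappa-\lambda z)\,d\lambda}\,\frac{dz}{z}
=\sum_{n\ge0}2^n\mathcal C_n(\theta',\dots,\theta';\alpha'f).
\]
The Calder\'on commutator $\mathcal C_n$ has the symbol $-i\int_{[0,1]^n}\sgn(k_0+\sum\lambda_jk_j)\,d\lambda$, which is bounded by one. This proves the case $s=0$. The identity $(\PP f)'=\alpha'\PP(f'/\alpha')$ gives $s=1$. The case $s=\frac12$ follows term by term, by splitting $f$ dyadically and using $\|g\|_{1/2,\tau}^2\le\|g\|_{0,\tau}\|g\|_{1,\tau}$.

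Thus $w\in A^1$, $R\in A^{1/2}$ and $Y,B\in A^0$ are maps of order zero. Hence $\theta_t$ is of order zero with values in $A^0$, and passing to $A^1$ costs $(\tau-\tau')^{-1}$. Since $\mathfrak a=2\im\PP[R\bar R'/\alpha']$, each term of $\rho_t$ contains at most one factor $\rho'$, $R'$ or $\bar R'$. Putting this factor in $A^0$ at the intermediate radius $(\tau+\tau')/2$ costs $C(\tau-\tau')^{-1/2}$. Passing from $A^0$ to $A^{1/2}$ costs the same.
\end{proof}

Now let $p=RZ'=R(1-\bar w')$. From $R\bar w'=(1-w')R\bar Y$ we get
\[
w_t+p=(1-w')(B-R\bar Y)=(1-w')\bar\PP[\bar RY-R\bar Y].
\]
Next, $p_t+(Bp)'=Z'D_tR+R\bar R'=iw'-i\mathfrak a\alpha'+R\bar R'$, and the last two terms add up to $(\bar\PP|R|^2)'$. Applying the flat projection in $\kappa$, we obtain for $\tilde w=Pw$ and $\tilde p=Pp$ the exact system
\begin{equation}\label{GK}
\begin{aligned}
\tilde w_t+\tilde p&=G:=P\big[(1-w')\bar\PP(\bar RY-R\bar Y)\big],\\
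\tilde p_t-i\tilde w'&=K',\qquad K:=P\big[\bar\PP|R|^2-Bp\big].
\end{aligned}
\end{equation}
Both $G$ and $K$ are $O(3)$, because $P\bar P=0$. The right- and left-running parts $U_\pm=\frac12(\tilde w\pm i\Lambda^{-1}\tilde p)$ satisfy
\begin{equation}\label{U}
\partial_tU_\pm=\pm i\Lambda U_\pm+N^\pm(U),\qquad N^\pm=\tfrac12(G\pm\Lambda K).
\end{equation}

A direct estimate of $\Lambda K$ loses $3/2$ derivatives, which is too much for Lemma \ref{CK}. We therefore modify $\tilde p$ at high wavenumbers. Let $\Pi(f,g)$ be the product $fg$ restricted to $|k_1+k_2|\le\max(1,|k_1|)$, where $k_1$ is the wavenumber of $f$. Put
\[
\tilde r=P[R-\Pi(R,\bar w')],\qquad V_\pm=\tfrac12(\tilde w\pm i\Lambda^{-1}\tilde r),\qquad L={\rm diag}(i\Lambda,-i\Lambda).
\]

\begin{lemma}\label{chart}
Near zero, $S$, $U$ and $V$ are regular functions of one another. The water wave equations are equivalent to $V_t=LV+\tilde N(V)$, where $\tilde N=O(3)$ is of order one on $(PA^1)^2$.
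\end{lemma}

\begin{proof}
We have $\|\Pi(f,g)\|_{1/2,\tau}\le\sqrt2\|f\|_{1/2,\tau}\|g\|_\tau$. So $(\theta,\rho)\mapsto(\tilde w,\tilde r)$ is of order zero on $A^1\times A^{1/2}$, and likewise $(\theta,\rho)\mapsto(\tilde w,\tilde p)$ on $A^1\times A^0$. Both maps have the invertible linear part $(2P\theta,2P\rho)$.

The difference $d=\tilde r-\tilde p=P[R\bar w'-\Pi(R,\bar w')]$ has no wavenumbers in $[-1,1]$. Hence $U$ and $V$ are regular functions of each other. The quadratic part of $d$ has $k_1<0<k_2$ and $k_1+k_2<0$, so that $|k_1+k_2|<|k_1|$ and it vanishes. Thus $d=O(3)$, and by \eqref{GK}
\[
\tilde w_t+\tilde r=G+d,\qquad \tilde r_t-i\tilde w'=K'+d_t .
\]
The right-hand sides are $O(3)$. By Lemma \ref{proj} they are of order one with values in $A^1\times A^{1/2}$. On $|k|>1$ the operator $\Lambda^{-1}$ maps $A^{1/2}$ to $A^1$. On $|k|\le1$ we have $\Lambda^{-1}(K'+d_t)=-i\Lambda K$, and $K$ is of order zero with values in $A^0$. This proves the claim about $\tilde N$.

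Finally, the pairs $(\eta,\mathfrak u)$, $(W,R)$, $(\theta,\rho)$ and $(\tilde w,\tilde p)$ are regular functions of one another. Apply \eqref{dens} to the second equation in \eqref{conf} and to $p\,d\kappa=RZ_\alpha d\alpha$. It shows that $\tilde p-2P\mathfrak u$ is the derivative of a regular function. Hence $i\Lambda^{-1}\tilde p-2P\Lambda\xi$ is a regular function of any of these pairs, which connects $S$ with $U$.
\end{proof}

\subsection{Evolution equation}

We expand \eqref{U} at a right-running state $U=(\phi,0)$. Subscripts denote the degree in $\phi$, so that $w_1=\phi$, $Y_1=\phi'$ and $p_1=R_1=-i\Lambda\phi$.

If $h=\bar\PP h$, then $h=\Psi(\bar Z)$ as a formal series, with $\Psi=\bar P\Psi$. Indeed, in the variable $\alpha$ the equation $\Psi(\alpha+\bar W)=h$ is solved recursively within positive wavenumbers. Since $\bar Z=\kappa-w$,
\begin{equation}\label{Psi}
\begin{aligned}
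h&=\Psi-w\Psi'+\tfrac12w^2\Psi''-\dots,\\
(1-w')h&=\Psi-(w\Psi)'+\tfrac12(w^2\Psi')'-\dots
\end{aligned}
\end{equation}
The conjugate formulae apply when $h=\PP h$. They give
\begin{equation}\label{second}
\begin{aligned}
w_2&=-\bar P(\bar\phi\phi'),& p_2&=-\bar P(\bar\phi R_1)',\\
Y_2&=w_2'+|\phi'|^2,& R_2&=p_2+R_1\bar\phi'.
\end{aligned}
\end{equation}
For $h=\bar\PP f$ with $f=O(2)$, expanding both terms of $f=\PP f+\bar\PP f$ and applying $\bar P$ gives
\begin{equation}\label{Psi3}
\Psi_2=\bar Pf_2,\qquad \Psi_3=\bar P\big(f_3+\bar\phi Pf_2'+\phi\bar Pf_2'\big).
\end{equation}
In particular,
\[
G_3=-P\big[\phi\bar P(\bar R_1Y_1-R_1\bar Y_1)\big]',\qquad K_3=-P\big[\phi\bar P(|R_1|^2)'+B_2R_1\big].
\]
Only terms of the type $\phi\phi\bar\phi$ occur, as in the normal forms of \cite{IT,Sim2}.

We label the wave $e^{-ib^2\kappa}$ by its frequency $b>0$. For a factor $\phi$ of frequency $b$ and a factor $\bar\phi$ of frequency $c$, the quadratic symbols are as follows, with $\mu=\min(b,c)^2$:
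\begin{equation}\label{table}
\begin{array}{c|c|c|c|c|c}
|R_1|^2&\bar R_1Y_1-R_1\bar Y_1&B_2&p_2&R_2&Y_2\\ \hline
bc&bc(b-c)&bc\min(b,c)&-b(c^2-b^2)_+&b\mu&b^2\mu
\end{array}
\end{equation}
Let the remaining factor $\phi$ have frequency $a$, and let $m=\sqrt{a^2+b^2-c^2}>0$ be the frequency of the output. Then $N_3^\pm(\phi,0)$ has the symbol
\begin{equation}\label{npm}
\tfrac i2\,mbc\,\Big[-m(c-b)_+\pm\big(a\min(b,c)-(c^2-b^2)_+\big)\Big].
\end{equation}
We denote its symmetrisation in $a,b$ by $n_\pm$.

The model is the super compact equation \cite{DKZ},
\begin{equation}\label{SC}
q_t+i\Lambda q=\partial_x\bar P\big(i|q|^2q_x+q\,|D|\,|q|^2\big),\qquad q=\sqrt2\,\Lambda^{1/2}\bar P\zeta,
\end{equation}
regarded as an equation for the real function $\zeta$. Put $\phi=2iP\zeta=\HH\zeta+i\zeta$. For $k=k_1+k_2-k_3$ we have $2\min(k,k_1,k_2,k_3)=k_1+k_2-|k_1-k_3|-|k_2-k_3|$. Hence \eqref{SC} reads $\phi_t=i\Lambda\phi+N_*(\phi)$, with the cubic symbol
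\begin{equation}\label{nstar}
n_*=\tfrac i2\,m^{3/2}(abc)^{1/2}\min(a,b,c,m)^2 .
\end{equation}
If $a\ge b$, then $|n_*|\le Ca^2(bc)^{3/2}$. So $N_*$ maps $A^1$ to $A^0$ and is of order one on $PA^1$.

Let $\Gamma_\pm(\phi)$ be the cubic multipliers with the symbols
\begin{equation}\label{gamma}
\gamma_+=\frac{n_+-n_*}{i(a+b-c-m)},\qquad \gamma_-=\frac{n_-}{i(a+b-c+m)} .
\end{equation}

\begin{lemma}\label{div}
We have $|\gamma_\pm|\le C(a^2+b^2)^2$. In particular, $\Gamma_\pm$ are regular.
\end{lemma}

\begin{proof}
Since $a+b>c$, the denominator of $\gamma_-$ exceeds $m$ in modulus, and $m$ is a factor of \eqref{npm}. This bounds $\gamma_-$.

For $\gamma_+$ we may assume $a^2+b^2=1$, by homogeneity. Write $(a,b)=(\cos\beta,\sin\beta)$ and $(c,m)=(\cos\beta',\sin\beta')$, and put $s_1=\beta-\beta'$, $s_2=\beta+\beta'-\pi/2$. On the square $|s_1|+|s_2|\le\pi/2$,
\[
|a+b-c-m|=2\sqrt2\,\big|\sin\tfrac{s_1}2\sin\tfrac{s_2}2\big|\ge C^{-1}|s_1s_2|.
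\]
The axes are the lines $c=a$ and $c=b$. For $c=b$ and $m=a$, the symbol \eqref{npm} with the upper sign equals $\frac i2a^2b^3$. With $a,b$ interchanged it equals $\frac i2a^2b\,(2\min(a,b)^2-b^2)$. Thus
\[
n_+=\tfrac i2a^2b\min(a,b)^2=n_*
\]
on this axis. By symmetry, $f=n_+-n_*$ vanishes on both axes.

In each closed quadrant $n_+$ is a polynomial in $a,b,c,m$, and the minimum in \eqref{nstar} is a fixed one of these four variables. The first derivatives of $n_*$ are bounded by $C|n_*|/\min(a,b,c,m)\le C$. Hence $|f|\le C\min(|s_1|,|s_2|)$, which suffices away from the origin. Near the origin $a,b,c,m$ are bounded below, so $f$ is smooth on each closed quadrant. There $|f|=|\int_0^{s_1}\!\int_0^{s_2}\partial_1\partial_2f|\le C|s_1s_2|$.
\end{proof}

We define $\RR(\zeta)$ as the state $S$ that corresponds to
\begin{equation}\label{app}
U^{\rm app}=\big(\phi+\Gamma_+(\phi),\ \Gamma_-(\phi)\big),\qquad \phi=2iP\zeta .
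\end{equation}
The map $\RR$ is regular. If $\zeta$ solves \eqref{SC}, then by \eqref{gamma} the function $U^{\rm app}$ solves \eqref{U} up to a regular residual that is $O(4)$.

The first two terms of $\RR$ are simple. The surface is $x=\kappa-\theta$, $y=\im w$, and $\mathfrak u\,dx=\re p\,d\kappa$. So $\eta=\im w+\theta\im w'$ and $\mathfrak u=\re p+(\theta\re p)'$ up to cubic terms. We insert \eqref{second} and use the identity
\[
\re f\,\im g-\im\bar P(\bar fg)=-\HH(\re f\,\re g),\qquad f=Pf,\quad g=Pg,
\]
with $f=\phi$ and $g=\phi'$ or $g=iR_1$. This gives the known quadratic transformation \cite{Cr,DKZ,Sim}:
\begin{equation}\label{R2}
\RR(\zeta)=\Big(\zeta-\tfrac12|D|(\HH\zeta)^2,\ \ \HH\zeta-\Lambda\HH(\HH\zeta\cdot\Lambda\HH\zeta)\Big)+O(3).
\end{equation}

\begin{theorem}\label{T1}
For every $\sigma>0$ there are $\e_0,T,C>0$ with the following property. Let $\e\le\e_0$, and let the real data satisfy $\|\zeta_0\|_{3\sigma}\le\e$ and $\|S_0\|_{2\sigma}\le3\e$. Then for $|t|\le T\e^{-2}$ equation \eqref{SC} has a solution with $\zeta(0)=\zeta_0$ and $\|\zeta\|_{2\sigma}\le C\e$, the water wave equations have a solution with $S(0)=S_0$ and $\|S\|_\sigma\le C\e$, and
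\begin{equation}\label{err}
\|S(t)-\RR(\zeta(t))\|_\sigma\le C\big(\|S_0-\RR(\zeta_0)\|_{2\sigma}+\e^4|t|\big).
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{CK}(i) with $j=3$ gives a solution of \eqref{SC} with $\|\phi\|_{1,5\sigma/2}\le C\e$. By Lemma \ref{chart}, $\|V(0)\|_{1,7\sigma/4}\le C\e$. A second application of Lemma \ref{CK}(i) gives a water wave with $\|V\|_{1,3\sigma/2}\le C\e$.

Let $V^{\rm app}$ correspond to $U^{\rm app}$. Its residual is the image of the residual of $U^{\rm app}$ under the differential of the regular map $U\mapsto V$. Hence, in $A^1_{3\sigma/2}$, the function $V^{\rm app}$ has size $O(\e)$ and its residual has size $O(\e^4)$. Regular maps are Lipschitz near zero, so
\[
\|V(0)-V^{\rm app}(0)\|_{1,3\sigma/2}\le C\|S_0-\RR(\zeta_0)\|_{2\sigma}.
\]
Lemma \ref{CK}(ii) now bounds $\|V-V^{\rm app}\|_{1,5\sigma/4}$ by the right-hand side of \eqref{err}. The regular map $V\mapsto S$ gives \eqref{err}.
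\end{proof}

The norm in \eqref{err} controls the error and all its $x$-derivatives uniformly on $\mathbb R$. If only the explicit terms \eqref{R2} are used for the data and for the reconstruction, the error is $O(\e^3+\e^4|t|)$.

Applying $\partial_t+\hat c\partial_x$ to the first component of \eqref{R2} and dropping cubic terms, we obtain the equation that replaces \eqref{Iv}:
\begin{equation}\label{EE}
\eta_t+\hat c\eta_x=|D|\big(\HH\eta\cdot\Lambda\eta\big)-\tfrac12\Lambda\partial_x(\HH\eta)^2 .
\end{equation}
It is formally equivalent to the quadratic reduction in \cite{Sim}.

\begin{corollary}
Let $\e$ be small and $\|\eta_0\|_{4\sigma}\le\e/2$. Take the water wave with initial elevation $\eta_0$ and with $\Lambda\xi$ given initially by the explicit terms of \eqref{R2} at $\zeta_0=\eta_0+\frac12|D|(\HH\eta_0)^2$. There is $T'>0$ such that, for $|t|\le T'/\e$, equation \eqref{EE} has a solution $\eta_*$ with $\eta_*(0)=\eta_0$, and $\|\eta-\eta_*\|_\sigma\le C\e^3(1+|t|)$.
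\end{corollary}

\begin{proof}
With $\omega(k)=|k|^{1/2}\sgn k$, the symbol of the right-hand side of \eqref{EE} has modulus
\[
\tfrac12|k_1+k_2|\,|\omega(k_1+k_2)-\omega(k_1)-\omega(k_2)|\le C\max_j|k_j|\,\min_j|k_j|^{1/2}.
\]
So the nonlinearity is of order one on $A^1$. The function $\zeta-\frac12|D|(\HH\zeta)^2$ solves \eqref{EE} with a residual $O(\e^3)$, and initially it equals $\eta_0+O(\e^3)$. By Theorem \ref{T1} it differs from $\eta$ by $O(\e^3)$ for $|t|\le T'/\e$. Lemma \ref{CK} with $j=2$ completes the proof.
\end{proof}

\subsection{Examples and the limit of accuracy}\label{ex}

As a first check, take a formal monochromatic wave of amplitude $\eta_0$ and wavenumber $k_0>0$. Equation \eqref{EE} gives the second harmonic $\frac12k_0\eta_0^2$, and \eqref{nstar} gives the frequency $\sqrt{k_0}\,(1+\frac12k_0^2\eta_0^2)$. These are the values of Stokes. Equation \eqref{Iv} gives instead the second harmonic $k_0\eta_0^2/(4(\sqrt2-1))$, see \cite{Iv}. The reason is that its derivation applies $\partial_t\approx-\hat c\partial_x$ to a quadratic expression, while $\hat c\partial_x$ does not obey the Leibniz rule.

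The second example consists of three right-running waves with frequencies $8$, $3$ and $6$. Since
\[
8^2+3^2-6^2-6^2=1,\qquad 8+3-6-6=-1,
\]
the product $\phi_{(8)}\phi_{(3)}\bar\phi_{(6)}^2$ of their amplitudes is in resonance with the left-running wave of frequency $m=1$. We compute its coefficient in $N_4^-(\phi,0)$. Let $c=6$, and let $(a,b)$ be $(8,3)$ or $(3,8)$.

Let $f$ be $|R|^2$ or $\bar RY-R\bar Y$. In \eqref{Psi}, products of $w_2$ with $\Psi_2$ or $\Psi_2'$ are annihilated by $P$, and the quartic terms containing $w^2$ have three factors $\phi$. So only $-\phi\Psi_3'$ contributes to $K_4$, and only $-(\phi\Psi_3)'$ to $G_4$. We need the part of $\Psi_3$ of type $\phi_{(b)}\bar\phi_{(c)}^2$, which has the positive wavenumber $2c^2-b^2$. By \eqref{table}, for both choices of $f$ this part of $f_3$ has the coefficient $i\mu f_2$, and that of $\bar\phi Pf_2'$ is $-i(b^2-\mu)f_2$. Hence \eqref{Psi3} gives
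\[
\Psi_3=i\lambda f_2,\qquad \lambda=2\mu-b^2 .
\]
From $B=R\bar Y+\bar\PP(\bar RY-R\bar Y)$, the corresponding part of $B_3$ is $ibc\,(c\mu+\lambda(b-c))$. Adding the terms $-B_3p_1-B_2p_2$ to $K_4$, we find
\begin{align*}
G_4&=-\sum_{(a,b)}\lambda bc(b-c),\\
K_4&=\sum_{(a,b)}bc\Big[\lambda(2c^2-b^2)-a\big(c\mu+\lambda(b-c)\big)+a\min(b,c)(c^2-a^2)_+\Big].
\end{align*}
For $(a,b)=(8,3)$ we have $\mu=\lambda=9$, and for $(a,b)=(3,8)$ we have $\mu=36$, $\lambda=8$. Thus
\begin{gather*}
G_4=486-768=-282,\\
K_4=18(567-216)+48(64-696+486)=-690,
\end{gather*}
and the coefficient is
\begin{equation}\label{204}
\tfrac12(G_4-K_4)=204\ne0 .
\end{equation}
No partial sum of the four wavenumbers vanishes, so the symbol of $N_4^-$ is continuous near this point.

By a \emph{one-way reduction of order $n$} we mean a pair of polynomial maps
\[
\Xi=\HH+\Xi_2+\dots+\Xi_n,\qquad \mathcal F=-\hat c\partial_x+\mathcal F_2+\dots+\mathcal F_n,
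\]
whose terms are multilinear Fourier multipliers with locally bounded symbols, such that the relations $\Lambda\xi=\Xi(\eta)$ and $\eta_t=\mathcal F(\eta)$ satisfy the water wave equations through degree $n$. This is understood as an identity of formal series, for $\hat\eta$ integrable and of compact support.

\begin{theorem}\label{T2}
{\rm(i)} There are $c_0,T_1>0$ and, for every small $\e$, a function $\zeta_0$ with $\|\zeta_0\|_{3\sigma}\le\e$, such that the water wave with $S_0=\RR(\zeta_0)$ satisfies
\[
\|S(t)-\RR(\zeta^*)\|_\sigma\ge c_0\e^4t,\qquad 1\le t\le T_1\e^{-2},
\]
for every $\zeta^*$ with $\|\zeta^*\|_{2\sigma}\le C\e$. Here $C$ is the constant of Theorem \ref{T1}, so one may take $\zeta^*=\zeta(t)$.

{\rm(ii)} A one-way reduction of order $n$ exists if and only if $n\le3$.
\end{theorem}

\begin{proof}
(i) Let $\hat\chi\ge0$ be even and supported in $[-1,1]$, with $\int\hat\chi=1$. Take $\zeta_0=\im\phi_0$, where
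\[
\phi_0=\delta\e\,\chi(\e^3x)\big(e^{-9ix}+e^{-36ix}+e^{-64ix}\big),\qquad \delta=\tfrac13e^{-195\sigma}.
\]
Consider $z=U_--\Gamma_-(U_+)$. It is a regular function of $S$, and by \eqref{app} it is $O(\e^5)$ at the states $\RR(\zeta^*)$. By \eqref{U} and \eqref{gamma},
\[
z_t+i\Lambda z=N^-(U)-N_3^-(U_+,0)-D\Gamma_-(U_+)N^+(U).
\]
Theorem \ref{T1} and \eqref{SC} give $U=(e^{it\Lambda}\phi_0,0)+O(\e^3(1+t))$ and $U_-=O(\e^3+\e^4t)$ at the radius $3\sigma/4$. Therefore, in $A^0_{\sigma/2}$ and for $t\ge1$,
\[
e^{it\Lambda}z(t)=\int_0^te^{is\Lambda}N_4^-(e^{is\Lambda}\phi_0,0)\,ds+O(\e^5t+\e^6t^2).
\]

The only solution of $9j_1+36j_2+64j_3=1$ in integers with $\sum|j_l|\le4$ is $(1,-2,1)$, as one sees by reducing modulo $9$. So only the interaction \eqref{204} contributes to the integral near the wavenumber $-1$. Its phase is $O(\e^3s)=O(\e)$ on the support of the data, and $\hat\chi\ge0$. Hence the norm of the integral is at least $(204-o(1))\delta^4\e^4t$ as $\e\to0$. For small $T_1$ we obtain $\|z(t)\|_{\sigma/2}\ge100\,\delta^4\e^4t$. Since $z$ is a Lipschitz function of $S$, (i) follows.

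(ii) For $n\le3$, eliminate $\zeta$ formally between $S=\RR(\zeta)$ and \eqref{SC}, and truncate. The symbols are locally bounded because all the maps involved are regular.

A reduction of order $n\ge4$ gives one of order four. In the variables $U$ it is a graph $U_-=h_2(U_+)+h_3(U_+)+h_4(U_+)$ with locally bounded symbols, invariant under \eqref{U} through degree four. At degree two, $Dh_2(\phi)[i\Lambda\phi]+i\Lambda h_2(\phi)=0$. This multiplies the symbols of $h_2$ by $i(a+b+m)$, or by $i(a-b+m)$ with $a>b$. Neither factor vanishes, so $h_2=0$. At degree four we then have
\[
Dh_4(\phi)[i\Lambda\phi]+i\Lambda h_4(\phi)=N_4^-(\phi,0).
\]
At the resonance above, the symbol on the left is a locally bounded function times a factor that tends to zero. The symbol on the right is continuous and nonzero by \eqref{204}. This is a contradiction.
\end{proof}

\section{Discussion}

For data $S_0=\RR(\zeta_0)$ the error in \eqref{err} is $O(\e^2)$ at the end of the time interval. By then the Stokes correction has shifted the phase of a long wave train by an amount independent of $\e$. The estimate therefore resolves the leading nonlinear dynamics, with a relative error $O(\e)$. Theorem \ref{T2} shows that a model with a smaller error than $\e^4t$ for all such data has to let the left-running wave evolve independently.

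The proof uses only three features of \eqref{nstar}: its values on the resonant set, the piecewise smoothness needed in Lemma \ref{div}, and the loss of at most one derivative. Any other cubic one-way equation with these features is justified in the same way. The velocity in the bulk of the fluid is recovered from $\RR(\zeta)$ by holomorphic extension of $R$.

The data must be analytic, and $T$ is a fixed constant that cannot be taken arbitrarily large by this method. Wave trains of any length are covered with the same constants, but exactly periodic waves would require a separate treatment of the mean values. We have not considered intermediate depth, where the cancellations in \eqref{GK} are not available in this form.

\end{document}
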